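\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Components of Newton strata in Iwahori-double cosets]{Irreducible components of Newton strata and Grothendieck's conjecture in Iwahori-double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closures of the irreducible components of Newton strata in an arbitrary Iwahori-double coset. We show that only components of the minimal stratum can be closed, and that Grothendieck's conjecture holds on the closure of every component whose dimension exceeds the expected one by the largest amount. Consequently, the conclusions of the theorem of Mili\'cevi\'c and Viehmann on cordial elements hold if and only if the minimal stratum has the expected codimension, and they then hold on the closure of each component of each stratum. Finally, we verify this criterion whenever the equation defining cordiality holds for some length positive element.
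\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over $F=\mathbb F_q(\!(t)\!)$, let $\breve F=\overline{\mathbb F}_q(\!(t)\!)$, and let $\sigma$ be the Frobenius of $\breve F$ over $F$. The group $G(\breve F)$ is partitioned into Iwahori-double cosets $IxI$, where $x$ runs through the Iwahori-Weyl group $\widetilde W$. It is also partitioned into $\sigma$-conjugacy classes $[b]$, which form a partially ordered set $B(G)$. The intersections
\[\N_{[b],x}=[b]\cap IxI\]
are the Newton strata of $IxI$. Their codimensions determine the dimensions of the affine Deligne-Lusztig varieties $X_x(b)$. The set $B(G)_x$ of classes meeting $IxI$ has a largest element $[b_x]$, the generic class, and a smallest element $[m_x]$; see \cite{V3,SSY}.

For double cosets under a hyperspecial subgroup, the Newton stratification behaves as Grothendieck conjectured for $p$-divisible groups \cite{V1}. At Iwahori level, $B(G)_x$ can have gaps, strata can have components of different dimensions, and the closure of a stratum need not be a union of strata; see \cite{GH,MV,TV}. Mili\'cevi\'c and Viehmann call $x$ \emph{cordial} if
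\begin{equation}\label{cordial}
\ell(x)-\ell(\eta(x))=\langle2\rho,\nu(b_x)\rangle-\defect(b_x),
\end{equation}
in the notation of Section \ref{notation}. Their main theorem \cite[Thm.~1.1]{MV} says that none of these phenomena occurs for cordial $x$.

He \cite{He3} found further cordial elements and used them to compute many dimensions, and Schremmer \cite{Sch1} classified them. The conclusions of \cite[Thm.~1.1]{MV} have since been obtained for some non-cordial elements, namely those of positive and of geometric Coxeter type \cite{SSY,NSY}. In the other direction, Viehmann \cite[Cor.~1.2]{V3} observed that they fail when the minimal stratum is too large. For general $x$, the criterion \cite[Thm.~3.16]{MV} requires the dimensions of all strata.

The closure relations in these works come from purity, which says that if the Newton point drops on a subvariety, then it drops in codimension one. Purity does not say that it drops. In this paper we prove that it does so on the closure of every irreducible component of every non-minimal stratum, for every $x$. This allows us to replace cordiality by a necessary and sufficient condition, to strengthen the conclusion, and to prove a version of the theorem with no hypothesis on $x$.

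\subsection{Statements of the main theorems}

By a \emph{Newton component} of $IxI$ we mean an irreducible component of one of its Newton strata. Closures are taken in $IxI$. For $[b]\le[c]$, let $\len(b,c)$ be the common length of the maximal chains from $[b]$ to $[c]$ in $B(G)$. For $Y\subset IxI$, let $Y_{\le c}$ be the set of $g\in Y$ with $[g]\le[c]$.

\begin{definition}\label{defG}
Let $Y$ be the closure of an irreducible component of $\N_{[b],x}$. We say that $Y$ has the \emph{Grothendieck property} if the following hold for every $[c]\in B(G)$ with $[m_x]\le[c]\le[b]$.
\begin{enumerate}
\item[(a)] The set $Y\cap[c]$ is non-empty.
\item[(b)] It is a union of irreducible components of $\N_{[c],x}$, each of codimension $\len(c,b)$ in $Y$.
\item[(c)] Its closure is $Y_{\le c}$.
\end{enumerate}
\end{definition}

In these terms, \cite[Thm.~1.1]{MV} states that $Y=IxI$ has the Grothendieck property if $x$ is cordial.

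\begin{thm}\label{main}
For every $x\in\widetilde W$ the following are equivalent.
\begin{enumerate}
\item $IxI$ has the Grothendieck property.
\item The minimal stratum $\N_{[m_x],x}$ has codimension $\len(m_x,b_x)$ in $IxI$.
\item The closure of every Newton component of $IxI$ has the Grothendieck property.
\end{enumerate}
\end{thm}

Condition (2) involves a single affine Deligne-Lusztig variety. Condition (3) strengthens \cite[Thm.~1.1]{MV} already for cordial $x$, since it says that each individual component specializes to every smaller class of $B(G)_x$.

Theorem \ref{main} is a special case of a statement about all double cosets. For a component $Z$ of $\N_{[b],x}$, define the \emph{excess} of $Z$ and of $x$ by
\[\eps(Z)=\len(b,b_x)-\codim Z,\qquad \eps(x)=\len(m_x,b_x)-\codim\N_{[m_x],x}.\]

\begin{thm}\label{excess}
Let $x\in\widetilde W$, and let $Z$ be a Newton component of $IxI$.
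\begin{enumerate}
\item[(a)] We have $0\le\eps(Z)\le\eps(x)$.
\item[(b)] If $\eps(Z)=\eps(x)$, or more generally if $\overline Z$ meets no Newton component of larger excess, then $\overline Z$ has the Grothendieck property.
\end{enumerate}
\end{thm}

For example, if $X_x(b)$ attains its virtual dimension for one class $[b]$, then $X_x(c)$ is non-empty and attains its virtual dimension whenever $[m_x]\le[c]\le[b]$; see Corollary \ref{adlv}. Cordiality is the case $[b]=[b_x]$.

The main geometric input is the following. For a $\sigma$-orbit $o$ of simple roots, let $\omega_o$ be the sum of the corresponding fundamental weights. Then $o$ is a \emph{break point} of $[b]$ if $\langle\alpha,\nu(b)\rangle>0$ for $\alpha\in o$.

\begin{thm}\label{break}
Let $x\in\widetilde W$, let $Z$ be an irreducible component of $\N_{[b],x}$, and let $o$ be a break point of $[b]$. If $\langle\omega_o,\nu(g)\rangle<\langle\omega_o,\nu(b)\rangle$ for some $g\in IxI$, then this inequality holds for some $g\in\overline Z$. In particular, $Z$ is closed in $IxI$ only if $[b]=[m_x]$.
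\end{thm}

Our last theorem gives a condition weaker than cordiality which can still be read off from the generic class. Write $x=wt^\mu$ with $w\in W$. Following \cite{Sch1}, an element $v\in W$ is \emph{length positive} for $x$ if $\ell(xt^{v\lambda})=\ell(x)+\ell(t^\lambda)$ for all dominant $\lambda$. Put $\eta_v(x)=\sigma^{-1}(v)^{-1}wv$. Then $\eta(x)=\eta_v(x)$ for one particular length positive $v$; see \cite[Sec.~2.2]{Sch1}.

\begin{thm}\label{lp}
If $v$ is length positive for $x$, then
\[2\eps(x)\le\langle2\rho,\nu(b_x)\rangle-\defect(b_x)-\ell(x)+\ell(\eta_v(x)).\]
In particular, the conditions of Theorem \ref{main} hold as soon as \eqref{cordial} holds with $\eta_v(x)$ in place of $\eta(x)$ for some length positive $v$.
\end{thm}

\begin{remark}
Some hypothesis on $Z$ is needed in Theorem \ref{excess}(b), as one sees from the open stratum of any $IxI$ for which $B(G)_x$ has a gap. We do not know whether the closure of \emph{every} Newton component meets the minimal stratum. Theorem \ref{break} does not give this by induction, because $\overline Z$ may meet a smaller stratum in only part of a component.
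\end{remark}

\section{Notation}\label{notation}

Put $k=\overline{\mathbb F}_q$ and $\breve G=G(\breve F)$. As in \cite[Sec.~2]{MV}, let $T$ be the centralizer of a maximal $\breve F$-split torus defined over $F$ which contains a maximal $F$-split torus. Let $I\subset\breve G$ be the Iwahori subgroup of a $\sigma$-stable alcove $\mathfrak a$ in its apartment, and put $T_0=T(\breve F)\cap I$. A $\sigma$-fixed special vertex of $\mathfrak a$ identifies the apartment with $V=X_*(T)_{I_F}\otimes\mathbb R$, and $\widetilde W$ with $X_*(T)_{I_F}\rtimes W$. Here $I_F$ is the inertia subgroup of the absolute Galois group $\Gamma$ of $F$. The element $t^\lambda$ acts as translation by $\lambda$, and the dominant chamber contains $\mathfrak a$. We fix an inner product on $V$ invariant under $W$ and $\sigma$.

Let $\Phi$ be the reduced root system of the affine Weyl group, and $2\rho$ the sum of its positive roots. An affine root $a$ is positive if it is positive on $\mathfrak a$. The subgroup $U_a$ fixing the half-apartment $a\ge0$ lies in the root group of a root $\bar a\in\Phi$, and
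\[a(p+v)=a(p)-\langle\bar a,v\rangle,\qquad s_a(p)=p+a(p)\bar a^\vee.\]
A point $p\in V$ is \emph{regular} if it lies on no wall. Then $T_0$ and the $U_a$ with $a(p)>0$ generate an Iwahori subgroup $I_p$.

We write $\nu(b)$, $\kappa(b)$ and $\defect(b)$ for the dominant Newton point, the Kottwitz point and the defect of $[b]$. Thus $[b]\le[c]$ if $\kappa(b)=\kappa(c)$ and $\nu(b)\le\nu(c)$ in the dominance order. If $x=ut^\lambda u'$ with $u,u'\in W$ and $t^\lambda u'\mathfrak a$ in the dominant chamber, then $\eta(x)=\sigma^{-1}(u')u$.

We work in $\widehat G=\breve G\rtimes\langle\sigma\rangle$ and $\widehat W=\widetilde W\rtimes\langle\sigma\rangle$, and transport all notions from $g\in\breve G$ to $g\sigma$. In this way $\sigma$-conjugation becomes conjugation. A representative of $\theta\in\widehat W$ is written $\dot\theta$, and $\Inv(\theta)=\{a>0\mid\theta a<0\}$. Some power $\theta^n$ with $n\ge1$ acts on $V$ as a translation, by a vector that we write as $n\nu_\theta$. If $\theta=y\sigma$, then $\nu(\dot y)$ is the dominant element of $W\nu_\theta$. Such a $\theta$ is \emph{straight} if $\ell(\theta^n)=n\ell(\theta)$ for all $n\ge1$.

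Finite unions of double cosets carry the Zariski topology of the loop group. A subset is \emph{admissible} if it is stable under right multiplication by a congruence subgroup $I_n$. Its irreducible components and its codimension can then be computed modulo $I_n$, in a scheme of finite type. Since $I$ is irreducible, every Newton component is stable under $\sigma$-conjugation by $I$.

We use the following known results.

\begin{enumerate}
\item[(R1)] Every $[b]$ contains some $\dot y$ with $y\sigma$ straight, and then $I\dot yI\subset[b]$. Every $\theta\in\widetilde W\sigma$ can be transformed into an element $u\theta_0$ of the following kind by steps $\theta\mapsto s\theta s$, with $s$ a simple affine reflection, that do not increase the length. The element $\theta_0$ is straight and permutes a set $K$ of simple affine roots whose reflections generate a finite group $W_K$, and $u\in W_K$. All elements of $I\dot u\dot\theta_0I$ are $\breve G$-conjugate to $\dot\theta_0$. See \cite[Sec.~2]{HN} and \cite[Thms.~3.5, 3.7]{He1}.

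\item[(R2)] In a finite union of double cosets, the Newton strata are admissible and finite in number, and the locus $[g]\le[c]$ is closed \cite{RR}, \cite[Cor.~3.6]{MV}. The elements of $\N_{[b],x}$ can be written as $hb\sigma(h)^{-1}$ with $h$ in a bounded set \cite[Prop.~5.1]{HV2}.

\item[(R3)] Put $r(b)=\langle\rho,\nu(b)\rangle-\frac12\defect(b)$. Then $\len(b,c)=r(c)-r(b)$; see \cite[Thm.~7.4]{Ch} and \cite[Thm.~3.4]{V2}. Moreover, $r(b)$ is the maximum of $\langle\rho,\mu\rangle$ over those $\mu\in X_*(T)_\Gamma$ which map to $\kappa(b)$ and whose Galois average is at most $\nu(b)$; see \cite[Sec.~2]{HV1} and \cite[Sec.~3.2]{Sch1}.

\item[(R4)] (Purity.) Let $Y\subset IxI$ be closed, irreducible and admissible, with generic class $[b_Y]$. If $[c]$ is maximal among the elements of $B(G)$ smaller than $[b_Y]$, then $Y_{\le c}$ is empty or of pure codimension one in $Y$. See \cite[Thm.~1, Lem.~5]{V1} and \cite[Sec.~2.1]{Ham}, as applied in the proof of \cite[Thm.~3.16]{MV}.

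\item[(R5)] For $[b]\in B(G)_x$ we have $\dim X_x(b)=\ell(x)-\langle2\rho,\nu(b)\rangle-\codim\N_{[b],x}$. This is at most the virtual dimension $d_x(b)=\frac12(\ell(x)+\ell(\eta(x))-\defect(b)-\langle2\rho,\nu(b)\rangle)$; see \cite[Thms.~2.23, 2.30]{He2}. Equivalently,
\begin{equation}\label{hebound}
\codim\N_{[b],x}\ge\tfrac12\bigl(\ell(x)-\ell(\eta(x))\bigr)-r(b).
\end{equation}
\end{enumerate}

\section{Break points and closures of Newton components}

In this section we prove Theorem \ref{break}, and then deduce Theorems \ref{excess} and \ref{main}. We follow a component through the reduction method of Deligne and Lusztig \cite{DL,GH}, and examine the step at which a Hodge-Newton decomposition first appears. At that step we construct a degeneration inside a subgroup of semisimple rank one.

Until the end of Section \ref{secred} we fix a class $[b]$ and a break point $o$ of $[b]$, and write $\omega=\omega_o$.

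\subsection{Displacement and axes}

For $v\in V$ put $\|v\|=\max_{\xi\in W\omega}\langle\xi,v\rangle$. This function is convex, positively homogeneous, and invariant under $W$ and $\sigma$. It agrees with $\omega$ on dominant vectors. For $p$ regular and $\gamma\in I_p\dot\theta I_p$ with $\theta\in\widehat W$, put $|\gamma|_p=\|\theta p-p\|$. The next lemma is a form of Mazur's inequality in the building; compare \cite{CN}.

\begin{lemma}\label{mazur}
For $\phi\in\breve G\sigma$ and regular $p$, we have $\langle\omega,\nu(\phi)\rangle=\lim_{n\to\infty}\frac1n|\phi^n|_p\le|\phi|_p$.
\end{lemma}

\begin{proof}
If the wall of a reflection $s$ separates $p$ from $p'$, then $sp'-p$ lies on the segment from $p'-p$ to $sp'-sp$. Hence $\|sp'-p\|\le\|p'-p\|$. It follows that $\|\theta p-p\|$ is monotone in $\theta$ for the Bruhat order defined by the alcove of $p$. The product $I_p\dot\theta_1I_p\dot\theta_2I_p$ is covered by the double cosets of the elements $\theta_1\theta$ with $\theta\le\theta_2$. Therefore $|\gamma\gamma'|_p\le|\gamma|_p+|\gamma'|_p$.

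This gives $|\phi^n|_p\le n|\phi|_p$. By (R1), $\phi$ is conjugate to some $\dot\theta$, and then $|\phi^n|_p-|\dot\theta^n|_p$ is bounded. Finally, $\frac1n|\dot\theta^n|_p$ tends to $\|\nu_\theta\|=\langle\omega,\nu(\phi)\rangle$.
\end{proof}

\begin{definition}
An \emph{axis} for a class $[c]$ is a pair $(\theta,p)$, where $\theta\in\widetilde W\sigma$ satisfies $\dot\theta\in[c]\sigma$, and $p$ is a regular point with $\theta p=p+\nu_\theta$.
\end{definition}

If $(\theta,p)$ is an axis for $[c]$, then so is $(z\theta z^{-1},zp)$ for every $z\in\widetilde W$.

\begin{lemma}\label{axis}
Every class $[c]$ has an axis, and $I_p\dot\theta I_p\subset[c]\sigma$ for each axis $(\theta,p)$ of $[c]$.
\end{lemma}

\begin{proof}
Choose a straight $\theta$ representing $[c]$, and $n\ge1$ such that $\theta^n$ acts as a translation. By additivity of lengths, $\Inv(\theta)\subset\Inv(\theta^n)$. Since $\theta^na=a+n\langle\bar a,\nu_\theta\rangle$, we obtain
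\begin{equation}\label{straight}
\langle\bar a,\nu_\theta\rangle<0\quad\text{for all }a\in\Inv(\theta).
\end{equation}
Hence $\theta$ permutes the positive affine roots $a$ with $\langle\bar a,\nu_\theta\rangle=0$. For $p'\in\mathfrak a$, these roots are all positive at $p=\frac1n\sum_{i=0}^{n-1}\theta^ip'$, and $\theta p=p+\nu_\theta$. Adding a general multiple of $\nu_\theta$ to $p$ makes it regular.

For any axis $(\theta,p)$, the points $\theta^ip=p+i\nu_\theta$ are regular and lie in order on a line. Thus $\theta$ becomes straight after conjugation by an element of $\widetilde W$ moving $p$ into $\mathfrak a$, and (R1) applies.
\end{proof}

For $\xi\in W\omega$ and an affine root $a$, write $\xi(a)=\langle\xi,\bar a^\vee\rangle$. If $\xi\ne\omega$, then $\omega-\xi$ is a non-negative combination of simple roots. It involves a root in $o$, because $(\omega,\omega-\xi)>0$. Likewise, every root $\alpha$ with $\langle\omega,\alpha^\vee\rangle>0$ is positive and involves a root in $o$.

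Now let $\theta\in\widetilde W\sigma$ represent $[b]$. Since $o$ is a break point of $[b]$, it follows that there is a \emph{unique} $\xi\in W\omega$ with $\langle\xi,\nu_\theta\rangle=\|\nu_\theta\|$, and that
\begin{equation}\label{direction}
\xi(a)>0\quad\Longrightarrow\quad\langle\bar a,\nu_\theta\rangle>0.
\end{equation}
We call $\xi$ the \emph{direction} of $\theta$. By uniqueness it is fixed by the linear part of $\theta$. Conjugating by $W$, we see that $[b]$ has axes of every direction.

\subsection{The Hodge-Newton decomposition}

\begin{definition}
Let $\xi\in W\omega$. An element $\theta\in\widehat W$ is \emph{$\xi$-positive} if its linear part fixes $\xi$, and $\xi(a)\le0$ for all $a\in\Inv(\theta)$.
\end{definition}

This is the $P$-alcove condition of \cite{GHKR,GHN}. Since $\Inv(\theta\theta')\subset\Inv(\theta')\cup\theta'^{-1}\Inv(\theta)$, a product of $\xi$-positive elements is $\xi$-positive.

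Given $\xi$, let $M\subset\breve G$ be the Levi subgroup generated by $T(\breve F)$ and the $U_a$ with $\xi(a)=0$. Let $N$ and $\overline N$ be generated by the $U_a$ with $\xi(a)>0$ and $\xi(a)<0$, respectively. Put $P=MN$ and $\overline P=M\overline N$. We have the Iwahori factorization $I=I_NI_MI_{\overline N}$, where the factors are the intersections with $I$. If $\theta$ is $\xi$-positive, then every $\gamma\in I_M\dot\theta I_M$ satisfies
\begin{equation}\label{contract}
\gamma I_N\gamma^{-1}\subset I_N,\qquad\gamma^{-1}I_{\overline N}\gamma\subset I_{\overline N}.
\end{equation}
The next lemma is a variant of \cite[Thm.~2.1.2]{GHKR} and \cite[Thm.~3.3.1]{GHN}; see also \cite{Sch2}. The break point allows a short proof, which we include.

\begin{lemma}\label{hn}
Let $\theta=x\sigma$ be $\xi$-positive, and let $\phi\in I\dot\theta I\cap[b]\sigma$.
\begin{enumerate}
\item[(a)] There are an axis $(\theta_0,p_0)$ for $[b]$ of direction $\xi$ and an element $j\in M\cap I_{p_0}$ such that $\phi$ is $I$-conjugate to $j\dot\theta_0j^{-1}$.
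\item[(b)] We have $\langle\omega,\nu(g)\rangle\ge\langle\omega,\nu(b)\rangle$ for all $g\in IxI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose any axis $(\theta_0,p_0)$ for $[b]$ of direction $\xi$, and write $\phi=h\dot\theta_0h^{-1}$ with $h\in\breve G$. By \eqref{direction}, for $u\in N$ we have $\dot\theta_0^nu\dot\theta_0^{-n}\to1$ in the $t$-adic topology as $n\to\infty$. The same holds for $u\in\overline N$ as $n\to-\infty$. We also have $\dot\theta\dot\theta_0^{-1}\in M$, so \eqref{contract} gives
\[\phi\,(I\overline P)\,\dot\theta_0^{-1}\subset I\dot\theta I_N\overline P\dot\theta_0^{-1}\subset I\overline P.\]
As $I$ is Zariski dense in the algebraic group $G_{\breve F}$, it meets $hN\overline P$. Thus $hu\in I\overline P$ for some $u\in N$. Applying the displayed inclusion $n$ times, we find that $h\dot\theta_0^nu\dot\theta_0^{-n}\in I\overline P$. For large $n$ this element lies in $Ih$, so $h\in I\overline P$.

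The same argument with $\phi^{-1}$ and $\overline N$ shows that $h\in IP$. Since $\overline P\cap IP=\overline P\cap I_{\overline N}P=I_{\overline N}M$, we obtain $h\in IM$. By the Bruhat decomposition of $M$, we have $h\in I\dot z(M\cap I_{p_0})$ for some $z$ in the Iwahori-Weyl group of $M$. Replacing the axis by its conjugate under $z$ proves (a).

(b) Let $\widehat M$ be the group generated by $M$ and $\dot\theta$. For $\gamma\in I_M\dot\theta'I_M\subset\widehat M$, put $\chi(\gamma)=\langle\xi,\theta'p-p\rangle$. This is independent of $p$, additive in $\theta'$, and zero on the affine reflections of $M$. So $\chi$ is a homomorphism on $\widehat M$. For $p\in\mathfrak a$ we have $\chi(\gamma)\le|\gamma|_p$.

The element $j\dot\theta_0j^{-1}$ in (a) lies in $\widehat M\cap I\dot\theta I=I_M\dot\theta I_M$. Hence $\chi(\dot\theta)=\chi(\dot\theta_0)=\langle\omega,\nu(b)\rangle$. By \eqref{contract} and the Iwahori factorization, $(I\dot\theta I)^n\subset I(I_M\dot\theta I_M)^nI$. Therefore $|(g\sigma)^n|_p\ge n\langle\omega,\nu(b)\rangle$, and Lemma \ref{mazur} gives (b).
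\end{proof}

\subsection{Degenerating along a wall}

\begin{prop}\label{bend}
Let $\theta\in\widetilde W\sigma$ be $\xi$-positive, and let $a$ be a simple affine root with $\xi(a)\ne0$. Put $s=s_a$ and $D=I\dot\theta I\cup I\dot\theta\dot sI$. Then every $\phi\in I\dot\theta I\cap[b]\sigma$ lies in an irreducible subset $C$ of $D\cap[b]\sigma$ with the following property.
\begin{enumerate}
\item[(a)] If $\theta s>\theta$, then $C$ meets $I\dot\theta\dot sI$.
\item[(b)] If $\theta s<\theta$, then the closure of $C$ in $D$ contains an element $\phi'$ with $\langle\omega,\nu(\phi')\rangle<\langle\omega,\nu(b)\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\phi=j\dot\theta_0j^{-1}$ as in Lemma \ref{hn}(a). Put $\nu=\nu_{\theta_0}$. The set $D$ is stable under right multiplication by the parahoric subgroup $I\cup I\dot sI$, which contains $U_a$ and $U_{-a}$.

(a) Take $C=\phi U_{-a}$. It meets $I\dot\theta\dot sI$, because $U_{-a}$ meets $I\dot sI$. For $u\in N$, the product $u'=u\,(\phi u\phi^{-1})(\phi^2u\phi^{-2})\cdots$ converges by \eqref{direction}, and $u\phi=u'\phi u'^{-1}$. Thus $\phi N=N\phi\subset[b]\sigma$. Using $\phi^{-1}$, we get $\phi\overline N\subset[b]\sigma$ in the same way. As $U_{-a}$ lies in $N$ or in $\overline N$, we have $C\subset[b]\sigma$.

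(b) Now $a\in\Inv(\theta)$, so $\xi(a)<0$ and $U_{-a}\subset N$. Take
\[C=\phi\,U_{-a}T_0U_a,\qquad\phi'=\phi\dot s.\]
The groups $T_0$ and $U_{\pm a}$ generate a parahoric subgroup of a Levi subgroup of semisimple rank one. This parahoric subgroup is irreducible and contains $\dot s$, and its big cell $U_{-a}T_0U_a$ is dense. So $C$ is irreducible, and $\phi'$ lies in its closure.

To control the Newton points, we slide the axis up to the wall of $a$. Let $\xi^\vee\in V$ correspond to $\xi$ under the inner product, and let $L=p_0+\mathbb R\xi^\vee$. Every point of $L$ is translated by $\nu$ under $\theta_0$. An affine root $c$ is a non-zero constant on $L$ if $\xi(c)=0$, and is non-constant otherwise. Let $p_1\in L$ be the point with $a(p_1)=0$. Choose a regular $p\in L$ with $a(p)>0$, so close to $p_1$ that
\begin{equation}\label{close}
c(p_1)>0\quad\Longrightarrow\quad c(p)>0\qquad\text{for all affine roots }c.
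\end{equation}
Then $(\theta_0,p)$ is an axis, and $T_0U_a\subset I_p$. The element $j$ lies in the group generated by $T_0$ and the $U_c$ with $\xi(c)=0$ and $c(p_1)>0$. Hence $j$ fixes $p_1$ and lies in $I_p$. Since $s$ fixes $p_1$, \eqref{close} also gives $\dot s^{-1}j\dot s\in I_p$.

For $p'\in V$ let $N_{p'}$ be the stabilizer of $p'$ in $N$. It is generated by the $U_c$ with $\xi(c)>0$ and $c(p')\ge0$. We have $U_{-a}\subset N_{p_1}$, and $j$ normalizes $N_{p_1}$. Therefore
\[\phi U_{-a}\phi^{-1}\subset jN_{p_1+\nu}\,j^{-1}.\]
If $\xi(c)>0$ and $c(p_1+\nu)\ge0$, then $c(p_1)\ge\langle\bar c,\nu\rangle>0$ by \eqref{direction}. So $N_{p_1+\nu}\subset I_p$ by \eqref{close}. Together with Lemma \ref{axis}, this yields
\[C\subset I_p\phi I_p=I_p\dot\theta_0I_p\subset[b]\sigma.\]

Finally, $\phi'=j\,\dot\theta_0\dot s\,(\dot s^{-1}j^{-1}\dot s)\in I_p\dot\theta_0\dot sI_p$. Let $\beta^\vee$ be the image of $\bar a^\vee$ under the linear part of $\theta_0$. By Lemma \ref{mazur},
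\[\langle\omega,\nu(\phi')\rangle\le\|\theta_0sp-p\|=\|\nu+a(p)\beta^\vee\|.\]
The pairing of $\nu+a(p)\beta^\vee$ with $\xi$ is $\|\nu\|+a(p)\xi(a)<\|\nu\|$. Every other $\xi'\in W\omega$ satisfies $\langle\xi',\nu\rangle<\|\nu\|$. Taking $a(p)$ small enough, we conclude that $\langle\omega,\nu(\phi')\rangle<\|\nu\|=\langle\omega,\nu(b)\rangle$.
\end{proof}

\subsection{Reduction to elements of minimal length}\label{secred}

Let $D\subset\breve G\sigma$ be a finite union of double cosets. Call an irreducible component of $D\cap[b]\sigma$ \emph{rigid} if the function $\langle\omega,\nu(\cdot)\rangle$ is constant on its closure in $D$.

\begin{lemma}\label{shift}
Let $\theta=s\theta_1\in\widetilde W\sigma$, where $s$ is a simple affine reflection and $\ell(\theta)=\ell(\theta_1)+1$. Then $I\dot\theta I$ has a rigid component if and only if $D=I\dot\theta_1I\dot sI$ has one.
\end{lemma}

\begin{proof}
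On $E=I\dot sI\times I\dot\theta_1I$ consider the maps $f(u,\gamma)=u\gamma$ onto $I\dot\theta I$ and $f'(u,\gamma)=\gamma u$ onto $D$. Their values at each point are conjugate. We claim that both maps are open with irreducible fibres.

The map $f$ is isomorphic to the projection $I\dot\theta I\times I\to I\dot\theta I$. If $\theta_1s>\theta_1$, then $f'$ has the same form, up to the homeomorphism $(u,\gamma)\mapsto(\sigma(u),\gamma)$. If $\theta_1s<\theta_1$, then $I\dot\theta_1I$ is open in $D$. In this case $(u,\gamma)\mapsto(\gamma u,u)$ identifies $E$ with an open subset of $D\times I\dot sI$, and $f'$ with the first projection. This proves the claim.

Taking preimages under an open surjection with irreducible fibres commutes with closures. It also matches the irreducible components of any subset with those of its preimage. Applying this to $f$ and $f'$ gives a bijection between the rigid components on the two sides.
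\end{proof}

\begin{prop}\label{rigid}
If $I\dot\theta I$ has a rigid component, then $\theta$ is $\xi$-positive for some $\xi\in W\omega$.
\end{prop}

\begin{proof}
We use induction on $\ell(\theta)$, and for fixed length on the number of steps needed in (R1).

Suppose that $\theta=u\theta_0$ as in (R1). Then $\theta_0$ represents $[b]$; let $\xi$ be its direction. By \eqref{straight} and \eqref{direction}, $\theta_0$ is $\xi$-positive. Since $\theta_0$ permutes the finite set $K$, we have $\langle\bar a,\nu_{\theta_0}\rangle=0$ for $a\in K$, and hence $\xi(a)=0$. So $u$ and $\theta$ are $\xi$-positive as well.

Otherwise let $\theta\mapsto\theta'=s\theta s\ne\theta$ be the first step, with $s=s_a$. Assume first that $\ell(\theta')=\ell(\theta)$. Then $\{\theta,\theta'\}=\{s\theta_1,\theta_1s\}$ for some $\theta_1$ of length $\ell(\theta)-1$, and
\[\Inv(s\theta_1)=\Inv(\theta_1)\cup\{\theta_1^{-1}a\},\qquad\Inv(\theta_1s)=s\Inv(\theta_1)\cup\{a\}.\]
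The element $s\theta_1$ fixes $\xi$ if and only if $\theta_1s$ fixes $s\xi$, and then $\xi(\theta_1^{-1}a)=(s\xi)(a)$. Hence $s\theta_1$ is $\xi$-positive if and only if $\theta_1s$ is $s\xi$-positive. We conclude by Lemma \ref{shift} and induction.

Assume now that $\ell(\theta')=\ell(\theta)-2$. By Lemma \ref{shift}, the union $D=I\dot\theta'\dot sI\sqcup I\dot\theta'I$ has a rigid component $Z$. The first double coset is open in $D$. Put $\vartheta=\theta's$ if $Z$ meets it, and $\vartheta=\theta'$ otherwise. In both cases $Z\cap I\dot\vartheta I$ is a rigid component for $I\dot\vartheta I$. By induction, $\vartheta$ is $\xi$-positive for some $\xi$.

Suppose that $\xi(a)\ne0$. Choose $\phi\in Z\cap I\dot\vartheta I$ lying on no other component of $D\cap[b]\sigma$, and apply Proposition \ref{bend} to $\vartheta$ and $\phi$. The resulting set $C$ is irreducible, so it is contained in $Z$. If $\vartheta=\theta'$, part (a) contradicts $Z\subset I\dot\theta'I$. If $\vartheta=\theta's$, part (b) contradicts the rigidity of $Z$.

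Thus $\xi(a)=0$, and $s$ is $\xi$-positive. Since $\theta$ equals $s\vartheta$ or $s\vartheta s$, it is $\xi$-positive too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{break}]
If the strict inequality holds nowhere on $\overline Z$, then $Z$ is rigid by (R2). By Proposition \ref{rigid} and Lemma \ref{hn}(b), it then holds nowhere on $IxI$.

Now let $Z$ be closed, and let $[c]\in B(G)_x$. Write $\nu(c)-\nu(b)=\delta_+-\delta_-$, where $\delta_\pm$ are non-negative combinations of disjoint $\sigma$-stable sets of simple coroots. By the first assertion, no break point of $[b]$ occurs in $\delta_-$, so $(\delta_-,\nu(b))=0$. Therefore
\[0\le(\delta_-,\nu(c))=(\delta_-,\delta_+)-(\delta_-,\delta_-)\le-(\delta_-,\delta_-).\]
Hence $\delta_-=0$ and $[b]\le[c]$. Thus $[b]$ is the smallest element of $B(G)_x$.
\end{proof}

The stratum of any minimal element of $B(G)_x$ is closed, so this argument also reproves the existence of $[m_x]$.

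\subsection{Excess and the Grothendieck property}

We now combine Theorem \ref{break} with purity, along the lines of \cite{V1} and \cite[Thm.~3.16]{MV}.

\begin{proof}[Proof of Theorem \ref{excess}]
In this proof, a \emph{subvariety} is a closed, irreducible, admissible subset $Y\subset IxI$. Put $\eps(Y)=\len(b_Y,b_x)-\codim Y$. Let $g\in Y$, and let $[c]\ge[g]$ be maximal among the classes smaller than $[b_Y]$. By (R4), a component $Y'$ of $Y_{\le c}$ through $g$ has codimension one in $Y$. Hence
\begin{equation}\label{step}
\eps(Y')=\eps(Y)+\len(b_{Y'},c).
\end{equation}

Choose $g\in Z$ lying on no other Newton component. Starting from $IxI$ and repeating this step, we reach a subvariety $Y\ni g$ with $[b_Y]=[g]$ and $\eps(Y)\ge0$. Then $Y\subset\overline Z$, so $\eps(Z)\ge0$.

Next we prove (b) under the assumption that $\overline Z$ meets no Newton component of larger excess. Every subvariety $Y\subset\overline Z$ lies in the closure of a component $Z'$ of $\N_{[b_Y],x}$ meeting $\overline Z$. So $\eps(Y)\le\eps(Z')\le\eps(Z)$. Call $Y$ \emph{extremal} if $\eps(Y)=\eps(Z)$. In that case $Y=\overline{Z'}$.

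If $Y$ is extremal, then \eqref{step} forces $Y'$ to be extremal with $[b_{Y'}]=[c]$. Descending along a maximal chain in $B(G)$, we obtain the following statement, in which $[b]$ is the class of $Z$.
\begin{quote}
$(*)$ If $g\in\overline Z$ and $[g]\le[c]\le[b]$, then $g$ lies in an extremal subvariety $Y\subset\overline Z$ with $[b_Y]=[c]$.
\end{quote}
Apply $(*)$ with $[c]=[g]$ minimal among the classes meeting $\overline Z$. Then $Y\subset[c]$, so $Y$ is a closed Newton component. By Theorem \ref{break}, $[c]=[m_x]$.

Thus $\overline Z$ meets $[m_x]$, and $(*)$ for $g\in\overline Z\cap[m_x]$ gives part (a) of Definition \ref{defG}. The case $[g]=[c]$ of $(*)$ gives part (b), since an extremal subvariety with generic class $[c]$ is the closure of a Newton component and has codimension $\len(c,b)$ in $\overline Z$. The general case of $(*)$ gives part (c).

Finally, apply this to a Newton component of largest excess. Its closure contains a component of $\N_{[m_x],x}$ of the same excess. So the largest excess is $\eps(x)$, which completes the proof of (a) and (b).
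\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) says that $\eps(x)=0$. By Theorem \ref{excess}(a), every Newton component then has excess $\eps(x)$, so (3) follows from Theorem \ref{excess}(b). Applying (3) to the open stratum gives (1), and (1) contains (2).
\end{proof}

\begin{cor}\label{adlv}
For $x\in\widetilde W$ and $[b]\in B(G)_x$, put $\Delta_x(b)=d_x(b)-\dim X_x(b)$. Then
\[0\le\Delta_x(m_x)\le\Delta_x(b)\le\Delta_x(b_x).\]
Suppose that $\Delta_x(b)=\Delta_x(m_x)$, as is the case if $\Delta_x(b)=0$. Then $X_x(c)\ne\emptyset$ and $\Delta_x(c)=\Delta_x(b)$ for all $[c]\in B(G)$ with $[m_x]\le[c]\le[b]$.
\end{cor}

\begin{proof}
By (R3) and (R5), $\Delta_x(b_x)-\Delta_x(b)$ is the largest excess of a component of $\N_{[b],x}$, and $\Delta_x(m_x)\ge0$. Now apply Theorem \ref{excess}.
\end{proof}

\begin{remark}
Condition (2) of Theorem \ref{main} reads $\Delta_x(m_x)=\Delta_x(b_x)$, whereas cordiality reads $\Delta_x(b_x)=0$. For unramified $G$ and $x$ in the regular shrunken Weyl chambers, $\Delta_x(m_x)=0$ by \cite[Thm.~1.1]{V3}, so the two conditions agree there.
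\end{remark}

\section{A family of elements without excess}

Theorem \ref{lp} follows from an extension of He's bound \eqref{hebound} to all length positive elements. To prove it, we translate a Newton component by a cocharacter and pass to the limit. In each highest weight representation the Frobenius then degenerates to an operator of rank one, much as for the degenerate shtukas of \cite{La}. We compare the limit with a Newton stratum of a much longer element.

\begin{prop}\label{lpbound}
Let $v$ be length positive for $x$, and let $Z$ be an irreducible component of $\N_{[b],x}$. Then
\[\codim Z\ge\tfrac12\bigl(\ell(x)-\ell(\eta_v(x))\bigr)-r(b).\]
\end{prop}

\begin{proof}
Fix a regular dominant cocharacter $\lambda$ of $T$ defined over $F$, and put $\lambda_v(z)=\dot v\lambda(z)\dot v^{-1}$. For $z\in k^\times$ this lies in $T_0$. For large $m$, put $x'=xt^{mv\lambda}$. Then
\begin{equation}\label{xprime}
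\ell(x')=\ell(x)+m\langle2\rho,\lambda\rangle,\qquad\eta(x')=\eta_v(x),\qquad IxI\,\lambda_v(t^m)\,I=Ix'I.
\end{equation}

\emph{Step 1: the limit of $Z$.} Choose $g_0\in Z$ on no other Newton component. Write $g_0\sigma=h\dot\theta_0h^{-1}$ for an axis $(\theta_0,p)$ of $[b]$, with $h\in I\dot yI_p$ for some $y\in\widetilde W$. After conjugating $g_0\sigma$ by $I$ and the axis by $y$, we may assume that $g_0\sigma\in I_p\dot\theta_0I_p$. By Lemma \ref{axis}, the irreducible set $g_0T_0$ lies in $\N_{[b],x}$, and therefore in $Z$.

Let $\mathcal Z\subset IxI\times\mathbb A^1$ be the closure of
\[\mathcal Z^\circ=\{(g,z)\mid z\in k^\times,\ g\lambda_v(z)\in Z\},\]
and let $Z_0\subset IxI$ be its fibre over $0$. These sets are admissible, because $T_0$ normalizes each $I_n$. The set $\mathcal Z$ is irreducible and dominates $\mathbb A^1$, and $Z_0$ contains $g_0$. Hence $\codim Z_0=\codim Z$.

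\emph{Step 2: we claim that for large $m$ and all $g\in Z_0$,}
\begin{equation}\label{limit}
\nu\bigl(g\lambda_v(t^m)\bigr)\le\nu(b)+m\lambda.
\end{equation}
It suffices to check this after pairing with finitely many dominant characters $\chi$ of $T$ defined over $F$. As $G$ is quasi-split, the irreducible representation $E$ of lowest weight $-\chi$ is defined over $F$. The smallest slope of $g\sigma$ on $E\otimes_F\breve F$ is $-\langle\chi,\nu(g)\rangle$. Put $e=-\langle\chi,\nu(b)\rangle$.

Let $\Pi$ be the $T$-equivariant projection onto the lowest weight line, and choose an $F$-basis of $E$ adapted to $\Pi$. The endomorphism $\Lambda(z)=z^{\langle\chi,\lambda\rangle}\lambda(z)$ is a polynomial in $z$ with constant term $\Pi$. For $g\in IxI$ put $\tilde g=\sigma^{-1}(\dot v)^{-1}g\dot v$. Then $g\lambda_v(z)$ is $\sigma$-conjugate to $\tilde g\lambda(z)$ by $\sigma^{-1}(\dot v)$, for every $z\in\breve F^\times$.

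By the boundedness statement in (R2), there is a constant $A$ such that for all $n\ge1$ and $(g,z)\in\mathcal Z^\circ$, the matrix entries of $(\tilde g\Lambda(z)\sigma)^n$ have valuation at least $ne-A$. These are closed conditions, so they hold on $\mathcal Z$. For $g\in Z_0$ define $\delta\in\breve F$ by $\Pi\tilde g\Pi=\delta\Pi$. Then $\delta\,\sigma(\delta)\cdots\sigma^{n-1}(\delta)$ is an entry of $(\tilde g\Pi\sigma)^n$. Letting $n\to\infty$, we see that $\delta$ has valuation at least $e$.

With respect to $E=\operatorname{im}\Pi\oplus\ker\Pi$, we have
\[\tilde g\Lambda(t^m)=\begin{pmatrix}\delta&O(t^{m-A'})\\O(t^{-A'})&O(t^{m-A'})\end{pmatrix},\]
where $A'$ is independent of $g$ and $m$. For large $m$, conjugation by $\operatorname{diag}(1,t^{\lfloor m/2\rfloor})$ gives a matrix all of whose entries have valuation at least $e$. So the smallest slope of $\tilde g\Lambda(t^m)\sigma$ is at least $e$. This slope equals $\langle\chi,m\lambda-\nu(g\lambda_v(t^m))\rangle$, which proves \eqref{limit}.

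\emph{Step 3: comparing codimensions.} Let $R\subset Ix'I$ be the closed admissible subset on which the Newton point is at most $\nu(b)+m\lambda$. Consider
\[f\colon I\times IxI\to Ix'I,\qquad f(i,g)=i^{-1}g\lambda_v(t^m)\sigma(i).\]
Up to the homeomorphism $(i,g)\mapsto(\sigma(i),i^{-1}g)$, this is the map $(i,g)\mapsto g\lambda_v(t^m)i$. The latter is equivariant for $I\times I$, which acts transitively on the target. Modulo suitable congruence subgroups it is therefore flat and surjective, so $\codim f^{-1}(R)=\codim R$. By \eqref{limit}, $f^{-1}(R)$ contains $I\times Z_0$. Hence there is a class $[b']\in B(G)_{x'}$ with
\[\nu(b')\le\nu(b)+m\lambda,\qquad\codim\N_{[b'],x'}\le\codim Z.\]
We also have $\kappa(b')=\kappa(b)+m\lambda$. If $\mu$ attains the maximum describing $r(b')$ in (R3), then $\mu-m\lambda$ satisfies the conditions in the maximum describing $r(b)$. So $r(b')\le r(b)+m\langle\rho,\lambda\rangle$. Now \eqref{hebound} for $x'$ and \eqref{xprime} give
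\[\codim Z\ge\tfrac12\bigl(\ell(x')-\ell(\eta(x'))\bigr)-r(b')\ge\tfrac12\bigl(\ell(x)-\ell(\eta_v(x))\bigr)-r(b).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
Apply Proposition \ref{lpbound} to $[m_x]$, and use $\len(m_x,b_x)=r(b_x)-r(m_x)$. If the resulting bound is zero, then $\eps(x)=0$ by Theorem \ref{excess}(a).
\end{proof}

\begin{ex}
Theorem \ref{lp} applies to all cordial elements. By the dimension formula \cite[Thm.~A]{SSY} for $[b_x]$, it also applies to all elements of positive Coxeter type. These need not be cordial, as the affine simple reflection $s_0$ for $\mathrm{GL}_3$ shows; see \cite[Sec.~2.2]{Sch1}.

The hypothesis of Theorem \ref{lp} is still not necessary. Let $G=\mathrm{Sp}_4$, and let $x$ be the product of the two commuting simple affine reflections. Then $IxI$ lies in a parahoric subgroup, so it is a single Newton stratum, with $[b_x]=[1]$ and $\eps(x)=0$. The image of $x$ in $W$ is the central element $w_0$. Hence $\ell(x)-\ell(\eta_v(x))=-2$ for every $v$, while the right-hand side of \eqref{cordial} is $0$. So condition (2) of Theorem \ref{main} cannot be replaced by the cordiality equation for any choice of $v$.
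\end{ex}

\end{document}
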